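\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sm}{\mathsf m}
\newcommand{\hnu}{\widehat\nu}
\newcommand{\opp}{\mathrm i}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inte}{int}
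\DeclareMathOperator{\re}{Re}

\title[A short proof of higher-rank local mixing]{A short proof of higher-rank local mixing for~cusped~positive~representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Oh and Pan proved local mixing for the Bowen--Margulis--Sullivan measures of cusped positive representations, with a complete asymptotic expansion and a uniform transverse Gaussian asymptotic. We give a short proof of their theorem. It uses the cutting sequences of an ideal polygon, one estimate for cross ratios, and a renewal argument. The proof applies to every Zariski dense, relatively Borel Anosov representation of a finitely generated torsion-free Fuchsian group with cusps, so their peripheral root-balance condition can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the main theorem of Kim--Oh--Pan \cite{KOP} on correlations of diagonal flows for higher-rank representations of Fuchsian groups with cusps.

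The invariant measures in question are infinite in higher rank. Correlations therefore tend to zero, and one looks for their exact rate of decay. Following Oh--Pan \cite{OP}, such a result is called local mixing. For Anosov subgroups, the leading term was found by Thirion \cite{Thi} for ping-pong groups, and then by Sambarino \cite{Sam} and Chow--Sarkar \cite{CS1}. Guedes Bonthonneau--Lefeuvre--Weich \cite{GLW} obtained all further terms under a Diophantine assumption. The paper \cite{KOP} allows parabolic elements, under a condition on their Cartan projections called peripheral root balance.

\subsection*{Setting}
Throughout, $\Gamma<\mathrm{PSL}_2(\R)$ is a finitely generated Fuchsian group which is torsion-free, non-elementary, and contains a parabolic element. The group $G$ is a connected semisimple real linear algebraic group without compact factors, and $\rho:\Gamma\to G$ is Zariski dense and relatively Borel Anosov (Definition~\ref{def:anosov}). As we recall in Section~\ref{ss:anosov}, this covers the three cases of \cite[Theorem~1.1]{KOP}:
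\begin{enumerate}
\item[(a)] type-preserving positive representations into split groups;
\item[(b)] relatively Borel Anosov representations into split simple groups of rank at most three;
\item[(c)] type-preserving representations into $\prod_i\mathrm{SO}(n_i,1)^\circ$, $n_i\ge2$, with geometrically finite projections.
\end{enumerate}
Fix a Cartan decomposition $G=K\exp(\fa^+)K$. Put $A=\exp\fa$, $a_v=\exp v$, $r=\dim\fa$, $M=Z_K(A)$ and $X_\rho=\rho(\Gamma)\backslash G/M$. Let $\mathcal L_\rho$ be the limit cone of $\rho(\Gamma)$ and $\psi_\rho$ its growth indicator. For $u\in\inte\mathcal L_\rho$, let $\psi_u\in\fa^*$ be the linear form with $\psi_u\ge\psi_\rho$ and $\psi_u(u)=\psi_\rho(u)$. Let $\sm=m_u^{\mathrm{BMS}}$ be the associated Bowen--Margulis--Sullivan (BMS) measure on $X_\rho$.

\subsection*{BMS local mixing}
For $f_1,f_2\in C_c^\infty(X_\rho)$ and $v\in\fa$, write
\[
\Cor(v)=\int_{X_\rho}f_1(xa_v)f_2(x)\,d\sm(x).
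\]
In cases (a)--(c), the following is \cite[Theorem~1.1]{KOP}.

\begin{theorem}\label{thm:main}
Let $u\in\inte\mathcal L_\rho$.
\begin{enumerate}
\item There are $c_u>0$ and continuous real bilinear forms $\mathfrak c_{j,u}$ on $C_c^\infty(X_\rho)$, with $\mathfrak c_{0,u}(f_1,f_2)=c_u\sm(f_1)\sm(f_2)$, such that for every $N\ge0$, as $t\to+\infty$,
\[
t^{\frac{r-1}2}\Cor(tu)=\sum_{j=0}^N\mathfrak c_{j,u}(f_1,f_2)\,t^{-j}+O_{u,f_1,f_2,N}(t^{-N-1}).
\]
\item There are a positive definite quadratic form $Q_u$ on $\ker\psi_u$ and $a>0$ such that, as $t\to+\infty$ and uniformly in $w\in\ker\psi_u$,
\[
t^{\frac{r-1}2}\Cor(tu+\sqrt t\,w)=c_ue^{-Q_u(w)/2}\sm(f_1)\sm(f_2)
+O_{u,f_1,f_2}\bigl(t^{-\frac12}e^{-a\min\{\|w\|^2,\|w\|\}}\bigr).
\]
\end{enumerate}
\end{theorem}

Both parts follow from a single expansion, Theorem~\ref{thm:edgeworth}, which also bounds the implied constants. We do not revisit the applications to Haar local mixing and orbital counting in \cite[Section~18]{KOP}.

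\subsection*{Main ideas of the proof}
No result of \cite{KOP} is used. Besides standard Lie theory and operator theory, we rely on the Patterson--Sullivan theory of Canary--Zhang--Zimmer \cite{CZZ2}, which \cite{KOP} also uses. There are three simplifications.

\subsubsection*{The coding}
In \cite[Sections~5--12]{KOP}, a Markov coding is built by removing neighborhoods of parabolic points from the flag limit set. We use instead the sides of an ideal polygon for $\Gamma$, and we mark the moments at which a geodesic is not winding around a cusp. This is a version of the Bowen--Series coding \cite{BS}, accelerated at the cusps as in Dal'Bo--Peign\'e \cite{DP}, Stadlbauer \cite{Sta} and Ledrappier--Sarig \cite{LS}. Such codings have been applied to cusped Hitchin representations in \cite{BCKM,Kao}. Our version treats lattices and non-lattices together. Its branches lie in finitely many parabolic cosets, which gives exponential moments at once.

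\subsubsection*{Non-integrability}
For each linear form $\theta\neq0$ we find a cross ratio of limit points on which $\theta$ has size comparable to $\min\{1,\|\theta\|\}$ and at most $1$. As in \cite[Section~14]{KOP}, we contract a basis of limit points by the powers of one loxodromic element. There, a single Taylor expansion is used, and root balance keeps its quadratic error below its linear term. We expand in each fundamental representation separately. Each error is then small compared with its own main term, so no relation between the roots is needed.

Expansions of this kind go back to Benoist's non-arithmeticity theorem \cite{Ben}, \cite[Chapter~7]{BQ}; see also \cite{GQX,OS}. Related quantitative estimates appear in \cite{Boy,Li,CS2}. We feed ours into Dolgopyat's approximate eigenfunction argument \cite{Dol}, in a pointwise form like that of Boyer \cite{Boy}. The resulting inequality gives non-arithmeticity, nondegeneracy of the Gaussian, and the high-frequency bound all together.

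\subsubsection*{The correlation expansion}
Following \cite{DNP}, the proof in \cite{KOP} expands the contribution of the $n$-th return and then sums over $n$. We sum over $n$ first, as in Babillot's renewal theory \cite{Bab} and in the expansions of \cite{Ana,PS}. The Laplace transform of the correlation has one simple pole, and what remains after removing it is a Schwartz function. A telescoping identity in the spirit of Sinai's lemma \cite{Sin} removes the backward coordinate. The last step, which obtains decay in $w$ by interpolating with an exponential moment bound, is taken from \cite[Section~17]{KOP}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the results we cite. Section~\ref{sec:coding} constructs the coding. Sections~\ref{sec:ni} and~\ref{sec:spectral} prove the cross ratio estimate and its spectral consequences. Section~\ref{sec:mixing} proves Theorem~\ref{thm:main}.

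\subsection*{Notation}
The constants $c,C>0$ may change from line to line. We write $f\ll g$ for $f\le Cg$, and $f\asymp g$ for $f\ll g\ll f$. All constants may depend on $\rho$ and $u$.

\section{Relatively Anosov representations and BMS measures}\label{sec:prelim}

\subsection{Boundary geometry}
Let $\Pi$ be the set of simple restricted roots, $P=MAN$ the minimal parabolic subgroup, and $w_0\in K$ a representative of the longest Weyl element. Put $\fn=\operatorname{Lie}N$ and $\check\fn=\Ad(w_0)\fn$. Let $\opp$ be the opposition involution and $\mu:G\to\fa^+$ the Cartan projection. Recall that $\|\mu(g_1gg_2)-\mu(g)\|\le\|\mu(g_1)\|+\|\mu(g_2)\|$.

Give $\F=G/P$ a $K$-invariant Riemannian distance $d_\F$, and let $\F^{(2)}=G\cdot(P,w_0P)$ be the set of transverse pairs. The Iwasawa cocycle is defined by $gk\in K\exp(\sigma(g,kP))N$ for $k\in K$. It satisfies $\sigma(gg',x)=\sigma(g,g'x)+\sigma(g',x)$. The Gromov product $\cG:\F^{(2)}\to\fa$ is the smooth map with $2\cG(gP,gw_0P)=\sigma(g,P)+\opp\sigma(g,w_0P)$. Thus
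\begin{equation}\label{eq:gromov}
2\cG(gx,gy)=2\cG(x,y)+\sigma(g,x)+\opp\sigma(g,y).
\end{equation}
The Hopf coordinates $gM\mapsto(gP,gw_0P,\sigma(g,P))$ identify $G/M$ with $\F^{(2)}\times\fa$. In them,
\[
g(x,y,z)=(gx,gy,z+\sigma(g,x)),\qquad (x,y,z)a_v=(x,y,z+v).
\]

We use the Tits representations \cite[Chapter~6]{BQ}. For each $\alpha\in\Pi$ there is an irreducible representation of $G$ on a Euclidean space, with $K$ orthogonal and $A$ symmetric, that has the following properties. Its highest restricted weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$. The highest weight space is a line, spanned by a unit vector $v_\alpha$. Every other weight has the form $\chi_\alpha-\alpha-\sum_{\beta\in\Pi}n_\beta\beta$ with integers $n_\beta\ge0$. With $\phi_\alpha=\langle v_\alpha,\cdot\rangle$, one has (see \cite[Section~4]{Sam})
\begin{equation}\label{eq:tits}
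e^{-2\chi_\alpha(\cG(gP,\,g'w_0P))}
=\frac{|\phi_\alpha(g'^{-1}gv_\alpha)|}{\|\phi_\alpha\circ g'^{-1}\|\,\|gv_\alpha\|}.
\end{equation}

If $g=ka_{\mu(g)}l$ with $k,l\in K$ and $\mu(g)\in\inte\fa^+$, put $U(g)=kP$. Then $U(g^{-1})=l^{-1}w_0P$. Put also $\e(g)=\max_{\alpha\in\Pi}e^{-\alpha(\mu(g))}$.

\begin{lemma}\label{lem:contract}
Suppose that $(x,U(g^{-1}))$ and $(x',U(g^{-1}))$ lie in a fixed compact subset of $\F^{(2)}$. Then
\begin{align*}
\|\sigma(g,x)-\mu(g)\|&\ll1, & \|\sigma(g,x)-\sigma(g,x')\|&\ll d_\F(x,x'),\\
d_\F(gx,U(g))&\ll\e(g), & d_\F(gx,gx')&\ll\e(g)\,d_\F(x,x').
\end{align*}
\end{lemma}

\begin{proof}
We have $lx=e^YP$ with $Y$ in a fixed compact subset of $\check\fn$. With $Y'=\Ad(a_{\mu(g)})Y$,
\[
gx=ke^{Y'}P,\qquad \sigma(g,x)=\mu(g)+\sigma(e^{Y'},P)-\sigma(e^Y,P).
\]
The linear map $Y\mapsto Y'$ has norm $\e(g)\le1$, and the chart $Y\mapsto e^YP$ is bi-Lipschitz on compact sets. All four estimates follow.
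\end{proof}

\subsection{Relatively Anosov representations}\label{ss:anosov}
The limit set $\Lambda_\rho\subset\F$ consists of the limits of sequences $U(\rho(\gamma_n))$ with $\e(\rho(\gamma_n))\to0$.

\begin{definition}\label{def:anosov}
The representation $\rho$ is \emph{relatively Borel Anosov} if $\e(\rho(\gamma))\to0$ as $\gamma\to\infty$ in $\Gamma$, distinct points of $\Lambda_\rho$ are transverse, and $\Lambda_\rho$ is equivariantly homeomorphic to the limit set $\Lambda(\Gamma)\subset\partial\mathbb H^2$.
\end{definition}

The three cases are recognized as in \cite[Section~4]{KOP}. Type-preserving positive representations are relatively Borel Anosov by \cite[Theorem~6.17]{FTWZ}; for $\mathrm{SL}_d(\R)$ see \cite[Theorems~1.4 and~9.2]{CZZ1}. In case (b) this is the hypothesis.

In case (c), each projection $\rho_i$ sends hyperbolic elements to loxodromic ones. Hence it is faithful, since a nontrivial normal subgroup of $\Gamma$ contains a hyperbolic element. Being discrete, it then sends parabolic elements to parabolic ones. By Tukia \cite[Theorem~3.3]{Tuk}, a type-preserving isomorphism of geometrically finite real hyperbolic groups is induced by a homeomorphism of their limit sets. Call it $\xi_i$. If $\gamma_n\to x\in\Lambda(\Gamma)$, the convergence property gives $U(\rho_i(\gamma_n))\to\xi_i(x)$ for all $i$. So $(\xi_i)_i$ is the required homeomorphism onto $\Lambda_\rho$.

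From now on we identify $\Gamma$ with $\rho(\Gamma)$, and write $\Lambda$ for both limit sets. Let $\Lambda_{\rm c}\subset\Lambda$ be the set of conical points, that is, the complement of the parabolic fixed points.

Every nonempty open subset $O$ of $\Lambda$ is Zariski dense in $\F$. Indeed, $\Lambda$ is Zariski dense, finitely many $\Gamma$-translates of $O$ cover it by minimality, and $\F$ is irreducible.

\subsection{Patterson--Sullivan and BMS measures}
Fix $u\in\inte\mathcal L_\rho$ and put $\psi=\psi_u$. We have $\psi(u)>0$ \cite{Qui}. Rescaling $t$ and $w$ in Theorem~\ref{thm:main}, we may assume that $\psi(u)=1$. By \cite[Lemma~III.1.3]{Qui},
\begin{equation}\label{eq:quint}
\varphi\in\fa^*,\quad\sum_{\gamma\in\Gamma}e^{-\varphi(\mu(\gamma))}<\infty
\quad\Longrightarrow\quad\varphi\ge\psi_\rho .
\end{equation}
Since $\psi$ is tangent to $\psi_\rho$, the series $\sum_\gamma e^{-s\psi(\mu(\gamma))}$ has critical exponent $1$ \cite{Qui,KMO}. The following therefore applies.

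\begin{theorem}[{\cite[Theorems~1.1, 1.4, 10.1 and Corollary~7.2]{CZZ2}}]\label{thm:czz}\leavevmode
\begin{enumerate}
\item We have $\psi(\mu(\gamma))\ge c\|\mu(\gamma)\|-C$ for all $\gamma\in\Gamma$.
\item For each parabolic $p\in\Gamma$, the series $\sum_{n\in\mathbb Z}e^{-s\psi(\mu(p^n))}$ converges for some $s<1$.
\item There is a unique probability measure $\nu$ on $\Lambda$ such that $\nu(\gamma E)=\int_Ee^{-\psi(\sigma(\gamma,x))}d\nu(x)$ for all $\gamma\in\Gamma$ and Borel sets $E$. Likewise there is a unique such measure $\nu^-$ for $\psi\circ\opp$. Both give full mass to $\Lambda_{\rm c}$.
\end{enumerate}
\end{theorem}

By minimality, $\nu$ and $\nu^-$ have full support in $\Lambda$. By \eqref{eq:gromov}, the measure
\[
d\hnu(x,y)=e^{2\psi(\cG(x,y))}\,d\nu(x)\,d\nu^-(y)
\]
on $\F^{(2)}$ is $\Gamma$-invariant. The BMS measure $\sm$ is the measure on $X_\rho$ induced by $d\hnu\,dz$, where $dz$ is a Lebesgue measure on $\fa$.

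\section{Markov coding and cocycle estimates}\label{sec:coding}

\subsection{Walls and gates}
Cut $\Gamma\backslash\mathbb H^2$ into a disc along finitely many disjoint complete geodesics. We choose them so that each end runs into a cusp or crosses the boundary of the convex core orthogonally. Their lifts to $\mathbb H^2$ are called \emph{walls}.

The walls are disjoint and locally finite. They divide $\mathbb H^2$ into tiles which $\Gamma$ permutes simply transitively. The dual graph is the Cayley tree of a free basis of $\Gamma$, which has at least two elements. A limit point in the closure of a tile is parabolic, and so is a common endpoint of two walls.

For a transversely oriented wall $W$, let $W^+$ and $W^-$ be the sets of conical points in front of it and behind it. Each is dense in a nonempty open subset of $\Lambda$. A \emph{chain} is the sequence of oriented walls crossed by a non-backtracking path in the dual tree. Modulo $\Gamma$, finite chains correspond to reduced words.

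\begin{definition}
A \emph{gate} is a chain $\sa=(W_{-1},W_0,W_1)$ in which $W_{-1}$ and $W_1$ have no common endpoint. We put $\sa^+=W_1^+$ and $\sa^-=W_{-1}^-$.
\end{definition}

The sets $\sa^+$ and $\sa^-$ have disjoint closures. So $\cG$ is bounded and Lipschitz on $\sa^+\times\sa^-$. A geodesic from $y\in\Lambda_{\rm c}$ to $x\in\Lambda_{\rm c}$ passes through $\sa$ exactly when $(x,y)\in\sa^+\times\sa^-$.

\begin{lemma}\label{lem:fan}
If a chain of at least three walls contains no gate, then all its walls end at one parabolic point.
\end{lemma}

\begin{proof}
The walls $W_{i-1}$ and $W_{i+1}$ share an endpoint $q_i$. The wall $W_i$ separates them, so it also ends at $q_i$. The distinct walls $W_i$ and $W_{i+1}$ both end at $q_i$ and at $q_{i+1}$. Hence $q_i=q_{i+1}$.
\end{proof}

A geodesic joining two conical points crosses a bi-infinite chain, whose walls shrink to its two endpoints. By Lemma~\ref{lem:fan}, it passes through a bi-infinite sequence of gates.

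The group $\Gamma$ acts freely on gates, with finitely many orbits. Fix a set $\mathcal A$ of representatives. For $\sa,\sbb\in\mathcal A$ and $n\ge0$, let $\Gamma_n(\sa,\sbb)$ be the set of $\gamma\in\Gamma$ for which some chain begins with $\sa$, ends with $\gamma\sbb$, and contains exactly $n+1$ gates. We call such a $\gamma$, together with the labels $\sa$ and $\sbb$, a \emph{path of length $n$ from $\sa$ to $\sbb$}. It is a \emph{loop} if $\sa=\sbb$. Paths compose by multiplication, and each path factors uniquely into paths of length one.

Sorting geodesics by their $n$-th gate in the future, or in the past, gives
\begin{equation}\label{eq:markov}
\sa^+=\bigsqcup_{\sbb}\ \bigsqcup_{\gamma\in\Gamma_n(\sa,\sbb)}\gamma\sbb^+,
\qquad
\sbb^-=\bigsqcup_{\sa}\ \bigsqcup_{\gamma\in\Gamma_n(\sa,\sbb)}\gamma^{-1}\sa^-.
\end{equation}

\begin{lemma}\label{lem:paths}\leavevmode
\begin{enumerate}
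\item For all $\sa,\sbb\in\mathcal A$, there is a path of positive length from $\sa$ to $\sbb$.
\item For each $\sa\in\mathcal A$, there is a finite set $E\subset\Gamma$ such that every set $E\gamma E$, $\gamma\in\Gamma$, contains a loop at $\sa$.
\item The paths of length one lie in finitely many cosets $\langle p\rangle\gamma$ with $p$ parabolic.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two reduced words can be joined into a reduced word by inserting one letter. For (1), join the words of $\sa$ and $\sbb$. For (2), join the words of $\sa$, $\gamma$ and $\sa$.

For (3), let $\gamma\sbb=(W_{m-1},W_m,W_{m+1})$ be the next gate after $\sa=(W_{-1},W_0,W_1)$ in some chain. There are finitely many possibilities with $m=1$. If $m\ge2$, then by Lemma~\ref{lem:fan} the wall $W_m$ ends at a parabolic endpoint $q$ of $W_0$. The stabilizer of $q$ has finitely many orbits on the walls ending at $q$, and each wall is the middle of finitely many gates.
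\end{proof}

\subsection{Contraction and exponential moments}
For distinct $x,x'\in\sa^+$, let $d(x,x')$ be the $d_\F$-diameter of the smallest set $W^+\subset\sa^+$ containing both points. This is an ultrametric with $d\ge d_\F$, and the indicator function of every $W^+\subset\sa^+$ is Lipschitz for it. The space $(\sa^+,d)$ is totally bounded, because only finitely many sets $W^+\subset\sa^+$ have diameter above a given positive number. We define $d$ on $\sa^-$ in the same way.

\begin{proposition}\label{prop:cocycle}
There is $c_0>0$ such that, for all $\gamma\in\Gamma_n(\sa,\sbb)$, $x,x'\in\sbb^+$ and $y,y'\in\sa^-$:
\begin{enumerate}
\item $\|\sigma(\gamma,x)-\mu(\gamma)\|\ll1$ and $\|\sigma(\gamma,x)-\sigma(\gamma,x')\|\ll d(x,x')$;
\item $\varphi(\sigma(\gamma,x))\ge c_0n-C$ for every $\varphi\in\Pi\cup\{\psi\}$;
\item $d(\gamma x,\gamma x')\ll e^{-c_0n}d(x,x')$ and $d(\gamma^{-1}y,\gamma^{-1}y')\ll e^{-c_0n}d(y,y')$.
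\end{enumerate}
Moreover, there is $\e_0>0$ such that
\begin{equation}\label{eq:moment}
\sum_{\sa,\sbb}\ \sum_{\gamma\in\Gamma_1(\sa,\sbb)}e^{-\psi(\mu(\gamma))+\e_0\|\mu(\gamma)\|}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma_j$ be distinct paths from $\sa$ to $\sbb$ with $U(\gamma_j^{\pm1})\to\xi^\pm$. Then $\xi^\pm\in\Lambda$. Any $y\in\sa^-\smallsetminus\{\xi^+\}$ is transverse to $\xi^+$, so $\gamma_j^{-1}y\to\xi^-$ by Lemma~\ref{lem:contract}. By \eqref{eq:markov}, $\xi^-$ lies in the closure of $\sbb^-$.

It follows that, apart from finitely many paths $\gamma$, the pairs $(x,U(\gamma^{-1}))$ with $x\in\sbb^+$ stay in a compact subset of $\F^{(2)}$. Lemma~\ref{lem:contract} now gives (1), and also
\begin{equation}\label{eq:flagcontr}
d_\F(\gamma x,\gamma x')\ll\e(\gamma)\,d_\F(x,x').
\end{equation}
The finitely many exceptional paths are covered by smoothness.

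By (1), Definition~\ref{def:anosov} and Theorem~\ref{thm:czz}(1), the number $\varphi(\sigma(\gamma,x))$ is bounded below. It is also at least $1$ for all paths of length at least some $n_0$. Cutting a path into blocks of length $n_0$ gives (2).

By (1) and (2), $\e(\gamma)\ll e^{-c_0n}$. Since $\gamma$ maps the smallest set $W^+$ containing $x,x'$ onto the smallest one containing $\gamma x,\gamma x'$, the first half of (3) follows from \eqref{eq:flagcontr}. The second half follows by reversing all chains.

Finally, \eqref{eq:moment} follows from Lemma~\ref{lem:paths}(3) and Theorem~\ref{thm:czz}(1),(2).
\end{proof}

\subsection{The return cocycle}
Form the abstract disjoint unions
\[
Z=\bigsqcup_{\sa\in\mathcal A}\sa^+,\qquad \widehat Z=\bigsqcup_{\sa\in\mathcal A}\sa^+\times\sa^-.
\]
Lipschitz constants on these spaces are taken with respect to $d$, within each component. We restrict $\hnu$ to each component of $\widehat Z$. Its total mass is finite and positive. Multiplying $\hnu$ and $\sm$ by a constant, which does not affect Theorem~\ref{thm:main}, we assume that $\hnu(\widehat Z)=1$.

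Let $\omega=(x,y)\in\sa^+\times\sa^-$ and $n\in\mathbb Z$. Let $\gamma\sbb$, with $\sbb\in\mathcal A$, be the $n$-th gate after $\sa$ on the geodesic from $y$ to $x$. Define
\[
T^n\omega=(\gamma^{-1}x,\gamma^{-1}y)\in\sbb^+\times\sbb^-,\qquad S_n(\omega)=\sigma(\gamma,\gamma^{-1}x).
\]
The map $T$ is a bijection given piecewise by elements of $\Gamma$, so it preserves $\hnu$. We have $S_{n+m}=S_n+S_m\circ T^n$. For $n\ge0$, both $\gamma$ and $S_n$ depend only on $x\in Z$.

\begin{lemma}[Unfolding]\label{lem:unfold}
Let $\cK\subset X_\rho$ be compact. To each smooth $f$ supported in $\cK$ one can assign linearly a function $F$ on $\widehat Z\times\fa$ with the following properties.
\begin{enumerate}
\item $F(\omega,z)$ is smooth in $z$, and vanishes for $z$ outside a compact set depending only on $\cK$. Its $z$-derivatives of order $k$ have supremum norm and Lipschitz constant in $\omega$ that are $O_{\cK,k}(\|f\|_{C^{k+1}})$.
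\item $\int F\,d\hnu\,dz=\sm(f)$, and for two such functions,
\begin{equation}\label{eq:unfold}
\Cor(v)=\sum_{n\in\mathbb Z}\int_{\widehat Z}\int_\fa F_1\bigl(T^n\omega,z+v-S_n(\omega)\bigr)F_2(\omega,z)\,dz\,d\hnu(\omega).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying the lift of $f$ by a fixed cutoff, write $f=\sum_\gamma\tilde f\circ\gamma$ with $\tilde f\in C_c^\infty(\F^{(2)}\times\fa)$. Orient the walls away from a fixed tile. For each $\ell$, the sets $W^+$, with $W$ at distance $\ell$ from this tile in the dual tree, form a finite partition of $\Lambda_{\rm c}$. The corresponding arcs shrink uniformly as $\ell\to\infty$.

The support of $\tilde f$ stays away from the diagonal of $\Lambda\times\Lambda$. Hence we can fix $\ell$ such that, whenever $W^+\times W'^+\times\fa$ meets this support, $W$ and $W'$ share no endpoint and bound no common tile. By Lemma~\ref{lem:fan}, the chain from $W'$ to $W$ then contains a gate $\gamma\sa$ with $\sa\in\mathcal A$. So $W^+\subset\gamma\sa^+$ and $W'^+\subset\gamma\sa^-$. Regard $(\tilde f\,\mathbf 1_{W^+\times W'^+})\circ\gamma$ as a function on the component $\sa^+\times\sa^-\times\fa$, and let $F$ be the sum of these finitely many functions. Then (1) holds by the choice of $d$.

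By construction, $f$ is $\sm$-almost everywhere the sum of the $\Gamma$-translates of the components of $F$. This gives $\int F=\sm(f)$. The translates that can be nonzero over $\omega=(x,y)$ correspond to the gates on the geodesic from $y$ to $x$. Therefore
\[
f(\omega,z)=\sum_{n\in\mathbb Z}F(T^n\omega,z-S_n(\omega))\qquad(\omega\in\widehat Z).
\]
Unfolding $f_2$ and using this identity for $f_1$ gives \eqref{eq:unfold}.
\end{proof}

\section{Quantitative non-integrability}\label{sec:ni}

Fix $\sa\in\mathcal A$ and a loop $g$ of positive length at $\sa$. Then $g$ maps the closed arc in front of $\sa$ into itself, and $g^{-1}$ maps the closed arc behind $\sa$ into itself. These arcs are disjoint. So $g$ is hyperbolic, with fixed points $x_*\in\sa^+$ and $y_*\in\sa^-$.

For $x_1,x_2\in\sa^+$ and $y_1,y_2\in\sa^-$, define the cross ratio
\[
[x_1,x_2;y_1,y_2]=-2\sum_{i,j=1}^2(-1)^{i+j}\cG(x_j,y_i)\in\fa .
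\]
By \eqref{eq:gromov}, this expression is $G$-invariant.

\begin{theorem}\label{thm:ni}
There are $c,C>0$ and a finite set $\mathcal H$ of loops at $\sa$ with the following property. For every nonzero $\theta\in\fa^*$, there are $h,h'\in\mathcal H$ and an integer $0\le n\le C\log(2+\|\theta\|)$ such that
\[
c\min\{1,\|\theta\|\}\le\bigl|\theta\bigl([g^nhx_*,\,x_*;\,h'^{-1}y_*,\,y_*]\bigr)\bigr|\le1 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: coordinates.}
Choose $g_*\in G$ with $g_*(P,w_0P)=(x_*,y_*)$. Then $g_*^{-1}gg_*=a_\lambda m$ with $m\in M$ and $\lambda=\sigma(g,x_*)$. Since $n\lambda=\sigma(g^n,x_*)$, Proposition~\ref{prop:cocycle}(2) gives $\lambda\in\inte\fa^+$.

For loops $h,h'$ at $\sa$, write
\[
hx_*=g_*e^YP,\qquad h'^{-1}y_*=g_*e^{-X}w_0P\qquad(Y\in\check\fn,\ X\in\fn).
\]
By \eqref{eq:markov}, Lemma~\ref{lem:paths}(1) and Proposition~\ref{prop:cocycle}(3), these points are dense in $\sa^+$ and $\sa^-$ respectively. Hence both families are Zariski dense in $\F$. The coordinates $Y$ and $X$ are algebraic, so the vectors $Y$ span $\check\fn$ and the vectors $X$ span $\fn$. Choose a finite set $\mathcal H$ of loops whose vectors still span both spaces.

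\emph{Step 2: expansion in each representation.}
Let $h,h'\in\mathcal H$, and let $\Delta_n(h,h')$ be the cross ratio in the statement. Put $Y^{(n)}=\Ad(m^n)Y$, which stays bounded. By \eqref{eq:tits},
\[
\chi_\alpha(\Delta_n(h,h'))=\log\bigl|\phi_\alpha(e^Xv_{\alpha,n})\bigr|,
\qquad v_{\alpha,n}=\exp\bigl(\Ad(a_{n\lambda})Y^{(n)}\bigr)v_\alpha .
\]
Denote root components by subscripts. Since $\alpha$ is simple, the component of $e^{Y^{(n)}}v_\alpha$ of weight $\chi_\alpha-\alpha$ is $Y^{(n)}_{-\alpha}v_\alpha$. All weights other than $\chi_\alpha$ and $\chi_\alpha-\alpha$ lie below $\chi_\alpha-\alpha$. Therefore
\[
v_{\alpha,n}=e^{-n\chi_\alpha(\lambda)}a_{n\lambda}e^{Y^{(n)}}v_\alpha
=v_\alpha+e^{-n\alpha(\lambda)}\bigl(Y^{(n)}_{-\alpha}v_\alpha+o(1)\bigr).
\]
We have $\phi_\alpha(e^Xv_\alpha)=1$. Let $B$ be the Killing form. The compact group $M$ acts on $v_\alpha$ by signs, so its Lie algebra kills $v_\alpha$. Hence
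\[
\phi_\alpha\bigl(e^XY^{(n)}_{-\alpha}v_\alpha\bigr)
=\phi_\alpha\bigl([X_\alpha,Y^{(n)}_{-\alpha}]v_\alpha\bigr)
=\langle\chi_\alpha,\alpha\rangle\,B(X_\alpha,Y^{(n)}_{-\alpha}).
\]
Taking logarithms, we obtain, as $n\to\infty$,
\begin{equation}\label{eq:expand}
\chi_\alpha(\Delta_n(h,h'))=e^{-n\alpha(\lambda)}\bigl(\langle\chi_\alpha,\alpha\rangle\,B(X_\alpha,\Ad(m^n)Y_{-\alpha})+o(1)\bigr).
\end{equation}

\emph{Step 3: choice of scale.}
Write $\theta=\sum_\alpha\theta_\alpha\chi_\alpha$ and put $t_n=\max_\alpha|\theta_\alpha|e^{-n\alpha(\lambda)}$. By \eqref{eq:expand}, uniformly in $\theta$,
\[
\theta(\Delta_n(h,h'))=\sum_{\alpha\in\Pi}\theta_\alpha e^{-n\alpha(\lambda)}\langle\chi_\alpha,\alpha\rangle\,B(X_\alpha,\Ad(m^n)Y_{-\alpha})+o(t_n).
\]
The sum is a bilinear form in $(X,Y)\in\fn\times\check\fn$. Its norm is $\asymp t_n$, because $\langle\chi_\alpha,\alpha\rangle>0$, the form $B$ pairs the root spaces of $\alpha$ and $-\alpha$ perfectly, and $M$ is compact. Its maximum modulus on our fixed spanning sets is comparable to its norm. So there are $n_1$ and $C_1$, independent of $\theta$, such that
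\[
C_1^{-1}t_n\le\max_{h,h'\in\mathcal H}|\theta(\Delta_n(h,h'))|\le C_1t_n\qquad(n\ge n_1).
\]
Take the least $n\ge n_1$ with $C_1t_n\le1$. Since $t_n$ decays exponentially, $n\ll\log(2+\|\theta\|)$. If $n=n_1$, then $t_n\asymp\|\theta\|$. If $n>n_1$, then $t_n\gg t_{n-1}\gg1$.
\end{proof}

\section{Spectral theory of transfer operators}\label{sec:spectral}

Let $\mathcal B$ be the Banach space of bounded Lipschitz functions $Z\to\mathbb C$, with norm $\|f\|=\|f\|_\infty+\Lip f$. We also regard them as functions on $\widehat Z$. The function
\[
\mathsf h(x)=\int_{\sa^-}e^{2\psi(\cG(x,y))}\,d\nu^-(y)\qquad(x\in\sa^+,\ \sa\in\mathcal A)
\]
lies in $\mathcal B$ and is bounded away from zero. The projection of $\hnu$ to $Z$ is $\mathsf h\nu$. For $\gamma\in\Gamma_n(\sa,\sbb)$ and $x\in\sbb^+$, put
\[
p_\gamma(x)=e^{-\psi(\sigma(\gamma,x))}\frac{\mathsf h(\gamma x)}{\mathsf h(x)}
=\frac1{\mathsf h(x)}\int_{\gamma^{-1}\sa^-}e^{2\psi(\cG(x,y))}\,d\nu^-(y).
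\]
The second equality follows from \eqref{eq:gromov} and the transformation rule for $\nu^-$. By \eqref{eq:markov}, the weights $p_\gamma(x)$ of the paths of length $n$ ending at $\sbb$ sum to $1$. By Proposition~\ref{prop:cocycle}, $p_\gamma\asymp e^{-\psi(\mu(\gamma))}$ and the functions $\log p_\gamma$ are uniformly Lipschitz.

For $\zeta\in\fa^*\otimes\mathbb C$ with $\|\re\zeta\|<\e_0$, define the transfer operator $L_\zeta$ by the case $n=1$ of
\[
L_\zeta^nf(x)=\sum_{\sa}\ \sum_{\gamma\in\Gamma_n(\sa,\sbb)}p_\gamma(x)\,e^{-\zeta(\sigma(\gamma,x))}f(\gamma x)\qquad(x\in\sbb^+).
\]
The general case follows by iteration. By Proposition~\ref{prop:cocycle} and \eqref{eq:moment}, $L_\zeta$ is a holomorphic family of operators on $\mathcal B$, with $\|L_\zeta\|\ll1+\|\zeta\|$. The change of variables $x\mapsto\gamma x$ gives, for functions $\phi,f$ on $Z$ and $n\geq0$,
\begin{equation}\label{eq:dual}
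\int e^{-\zeta(S_n)}\,(\phi\circ T^n)\,f\,d\hnu=\int\phi\,L_\zeta^nf\,d\hnu,
\end{equation}
whenever the left side converges absolutely.

Put $V=\ker\psi$, and identify $V^*$ with $\{\theta\in\fa^*:\theta(u)=0\}$.

\begin{theorem}\label{thm:spectral}\leavevmode
\begin{enumerate}
\item The number $1$ is a simple isolated eigenvalue of $L_0$, with spectral projection $f\mapsto\int f\,d\hnu$. It extends to a holomorphic family $\kappa(\zeta)$ of simple eigenvalues of $L_\zeta$ near $\zeta=0$. For small $\varphi\in\fa^*$, the eigenvalue $\kappa(\varphi)$ is positive and $L_\varphi^n1\ll\kappa(\varphi)^n$.
\item For nonzero $\theta\in\fa^*$, the operator $1-L_{i\theta}$ is invertible. There is $D>0$ such that $\|(1-L_{i\theta})^{-1}\|\ll\|\theta\|^D$ for $\|\theta\|\ge1$.
\item There are $\tau>0$ and a positive definite quadratic form $q$ on $V^*$ such that
\[
\kappa(\zeta)=1-\tau\zeta(u)+O(\|\zeta\|^2),\qquad
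\kappa(i\theta)=1-\tfrac\tau2q(\theta)+O(\|\theta\|^3)\quad(\theta\in V^*).
\]
\end{enumerate}
\end{theorem}

Since the weights sum to $1$, Proposition~\ref{prop:cocycle} gives the Lasota--Yorke inequalities
\begin{equation}\label{eq:LY}
\|L_{i\theta}^nf\|_\infty\le\|f\|_\infty,\qquad
\Lip(L_{i\theta}^nf)\le C(1+\|\theta\|)\|f\|_\infty+Ce^{-c_0n}\Lip f
\end{equation}
for $\theta\in\fa^*$. The main step is the next lemma.

\begin{lemma}[No approximate eigenfunctions]\label{lem:approx}
There is $D>0$ with the following property. Let $R>0$, let $\theta\in\fa^*$ be nonzero, and let $f\in\mathcal B$ satisfy $\|f\|_\infty=1$ and $\Lip f\le R\|\theta\|$. Then
\[
\|f-L_{i\theta}f\|_\infty\gg_R\min\{\|\theta\|^2,\|\theta\|^{-D}\}.
\]
\end{lemma}

\begin{proof}
Let $\e>\|f-L_{i\theta}f\|_\infty$. After multiplying $f$ by a scalar of modulus one, choose $x_0\in\sbb^+$ with $f(x_0)$ real and at least $1-\e$. Then $|1-L_{i\theta}^kf(x_0)|\le(k+1)\e$ for all $k$.

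The number $L^k_{i\theta}f(x_0)$ is a convex combination of the numbers $z_\gamma=e^{-i\theta(\sigma(\gamma,x_0))}f(\gamma x_0)$, which lie in the closed unit disc. On that disc, $|1-z|^2\le2\re(1-z)$. Hence every path $\gamma$ of length $k$ ending at $\sbb$ satisfies
\begin{equation}\label{eq:phase}
\bigl|e^{i\theta(\sigma(\gamma,x_0))}-f(\gamma x_0)\bigr|^2=|1-z_\gamma|^2\le\frac{2(k+1)\e}{p_\gamma(x_0)}.
\end{equation}

Let $\sa,g,x_*,y_*$ be as in Section~\ref{sec:ni}, and take $h,h',n$ from Theorem~\ref{thm:ni}. Denote the cross ratio in that theorem by $\Delta$. Let $\delta$ be a path from $\sa$ to $\sbb$, fixed in advance for each $\sbb$. For an integer $\ell\geq1$, put
\[
\gamma_1=g^\ell h',\quad\gamma_2=g^\ell,\qquad
\delta_1=g^nhg^\ell\delta,\quad\delta_2=g^\ell\delta,\qquad x_j=\delta_jx_0 .
\]
The four paths $\gamma_i\delta_j$ are products of $O(n+\ell)$ elements of a fixed finite set. So their lengths are $O(n+\ell)$ and their weights are at least $e^{-C(n+\ell)}$. By \eqref{eq:phase},
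\[
\bigl|e^{i\theta(\sigma(\gamma_i\delta_j,x_0))}-f(\gamma_ix_j)\bigr|\ll e^{C(n+\ell)}\sqrt\e .
\]
By Proposition~\ref{prop:cocycle}(3), the distances $d(\gamma_ix_1,\gamma_ix_2)$, $d(x_1,g^nhx_*)$ and $d(x_2,x_*)$ are all $O(e^{-c_0\ell})$. In particular $|f(\gamma_ix_1)-f(\gamma_ix_2)|\ll R\|\theta\|e^{-c_0\ell}$. Therefore the vector
\[
\Delta'=\sum_{i,j}(-1)^{i+j}\sigma(\gamma_i\delta_j,x_0)=\sum_{i,j}(-1)^{i+j}\sigma(\gamma_i,x_j)
\]
satisfies $|e^{i\theta(\Delta')}-1|\ll e^{C(n+\ell)}\sqrt\e+R\|\theta\|e^{-c_0\ell}$.

We compare $\Delta'$ with $\Delta$. Put $y_i=\gamma_i^{-1}y_*$, so that $y_1=h'^{-1}y_*$ and $y_2=y_*$. By \eqref{eq:gromov},
\[
\sigma(\gamma_i,x_j)=2\cG(\gamma_ix_j,y_*)-2\cG(x_j,y_i)-\opp\sigma(\gamma_i,y_i).
\]
In the alternating sum, the last terms cancel, and the first terms cancel up to $O(e^{-c_0\ell})$. Hence $\Delta'=\Delta+O(e^{-c_0\ell})$. Theorem~\ref{thm:ni} now gives
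\[
\min\{1,\|\theta\|\}\ll|e^{i\theta(\Delta)}-1|\ll e^{C(n+\ell)}\sqrt\e+(1+R)\|\theta\|e^{-c_0\ell}.
\]
Take $\ell=\ell_R+\lceil c_0^{-1}\log(2+\|\theta\|)\rceil$, with $\ell_R$ so large that the last term can be absorbed on the left. Then $\min\{1,\|\theta\|\}\ll_R(2+\|\theta\|)^{C}\sqrt\e$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
We use Hennion's theorem \cite{Hen}. It states that an operator $L$ on a Banach space has essential spectral radius at most $\vartheta$ if $\|L^nf\|\le C_n|f|+C\vartheta^n\|f\|$ for all $n$, where $|\cdot|$ is a weaker norm for which the unit ball is totally bounded. Since $Z$ is totally bounded, this applies with $|\cdot|=\|\cdot\|_\infty$. By \eqref{eq:LY}, each $L_{i\theta}$ has essential spectral radius less than $1$.

(1) We have $L_01=1$. Suppose that $L_0f=f$ with $f$ real, and let $\gamma$ be a path from $\sa$ to $\sbb$. Take $x_0$ with $f(x_0)\ge\sup f-\e$, and a path $\delta$ from $\sbb$ to the component of $x_0$, fixed in advance for each component. Then $f(\gamma\delta x_0)\ge\sup f-\e/p_{\gamma\delta}(x_0)$. Letting $\e\to0$ shows that the supremum of $f$ over $\gamma\sbb^+$ equals $\sup f$. These sets cover $Z$ and their diameters tend to zero, so $f$ is constant. There is no Jordan block, because $L_0$ does not increase $\|\cdot\|_\infty$. The spectral projection is identified by \eqref{eq:dual}.

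Analytic perturbation theory \cite[Chapter~VII]{Kat} gives $\kappa(\zeta)$, together with holomorphic rank-one projections and eigenfunctions $f_\zeta$ with $\|f_\zeta-1\|\ll\|\zeta\|$. For small real $\varphi$, both $\kappa(\varphi)$ and $f_\varphi$ are real and close to $1$. By positivity, $L^n_\varphi1\ll L_\varphi^nf_\varphi\ll\kappa(\varphi)^n$.

(2) Let $\|f\|_\infty=1$ and $f'=f-L_{i\theta}f$. Fix $k$ with $Ce^{-c_0k}\le\frac12$ in \eqref{eq:LY}. From $f=L_{i\theta}^kf+\sum_{j<k}L_{i\theta}^jf'$ we get
\[
\|f\|\ll(1+\|\theta\|)(1+\|f'\|).
\]
Fix $\theta_0>0$ and let $\|\theta\|\ge\theta_0$. If $\|f'\|\le1$, then Lemma~\ref{lem:approx} applies with $R$ depending only on $\theta_0$. So in all cases $\|f'\|\gg_{\theta_0}(1+\|\theta\|)^{-D}$, and hence $\|f\|\ll_{\theta_0}(1+\|\theta\|)^{D+1}\|f'\|$. Thus $1-L_{i\theta}$ is injective. It is Fredholm of index zero, so it is invertible, with a polynomial bound.

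(3) Put $\bar S=\int S_1\,d\hnu$, which exists by \eqref{eq:moment}. Differentiating $L_\zeta f_\zeta=\kappa(\zeta)f_\zeta$ at $0$ and integrating gives $\kappa(\zeta)=1-\zeta(\bar S)+O(\|\zeta\|^2)$. Put $\tau=\psi(\bar S)$. Since $n\tau=\int\psi(S_n)\,d\hnu\ge c_0n-C$, we have $\tau>0$.

We claim that $\bar S=\tau u$. Let $\varphi\in\fa^*$ satisfy $\varphi(\bar S)>0$. For small $\e>0$ we have $\kappa(\e\varphi)<1$, so $\sum_nL^n_{\e\varphi}1$ converges. By Proposition~\ref{prop:cocycle}(1), the sum of $e^{-(\psi+\e\varphi)(\mu(\gamma))}$ over all paths is finite. By Lemma~\ref{lem:paths}(2), so is the sum over all of $\Gamma$. By \eqref{eq:quint},
\[
\psi(u)+\e\varphi(u)\ge\psi_\rho(u)=\psi(u).
\]
Thus $\varphi(u)\ge0$ whenever $\varphi(\bar S)>0$. This forces $u\in\R_{\ge0}\bar S$, and $\psi(u)=1$ gives the claim.

Since $\kappa$ is real on $\fa^*$, the second expansion holds with a real quadratic form $q$ on $V^*$. It is nonnegative because $|\kappa(i\theta)|\le1$. For small $\theta\neq0$, Lemma~\ref{lem:approx} applies to $f_{i\theta}/\|f_{i\theta}\|_\infty$ and gives $|1-\kappa(i\theta)|\gg\|\theta\|^2$. Hence $q$ is positive definite.
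\end{proof}

\section{BMS local mixing and the correlation expansion}\label{sec:mixing}

Let $Q$ be the positive definite form on $V$ dual to $q$. Fix a compact set $\cK\subset X_\rho$, and let $f_1,f_2$ be smooth functions supported in $\cK$. Implied constants may now depend on $\cK$.

\begin{theorem}\label{thm:edgeworth}
There are polynomials $P_j$ on $V$, $j\ge0$, which depend bilinearly on $(f_1,f_2)$ and have the following properties.
\begin{enumerate}
\item $P_0=c_u\sm(f_1)\sm(f_2)$, where $c_u>0$ depends only on $\rho$ and $u$. The polynomial $P_j$ has degree at most $3j$, satisfies $P_j(-w)=(-1)^jP_j(w)$, and has coefficients $O_j(\|f_1\|_{C^1}\|f_2\|_{C^1})$.
\item For every $J\ge1$ and $a>0$, there are $k$ and $t_0$ such that, for all $t\ge t_0$ and $w\in V$,
\[
\Bigl|t^{\frac{r-1}2}\Cor(tu+\sqrt t\,w)-e^{-Q(w)/2}\sum_{j<J}t^{-j/2}P_j(w)\Bigr|
\ll_{J,a}\|f_1\|_{C^k}\|f_2\|_{C^k}\,t^{-J/2}e^{-a\|w\|}.
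\]
\end{enumerate}
\end{theorem}

\begin{proof}
Each estimate below is linear in some $C^k$-norm of $f_1$ and in some $C^k$-norm of $f_2$. We suppress these norms.

\smallskip\noindent\textbf{Step 1: the Laplace transform.}
Let $\cC(v)$ be the part of the sum \eqref{eq:unfold} with $n\ge0$. The $n$-th integrand of that sum vanishes unless $v-S_n(\omega)=O(1)$. By Proposition~\ref{prop:cocycle}(2), $\psi(S_n)\ge c_0n-C$ for $n\ge0$, and $\psi(S_n)\le C$ for $n<0$. Hence $\cC=\Cor$ where $\psi$ is large, and $\cC=0$ where $-\psi$ is large. Moreover, $\cC$ is continuous and $O(1+|\psi(v)|)$.

Define functions on $\widehat Z$ by
\[
\mathsf A=\int_\fa e^{-\zeta(z)}F_1(\cdot,z)\,dz,\qquad
\mathsf B=\int_\fa e^{\zeta(z)}F_2(\cdot,z)\,dz.
\]
They are holomorphic in $\zeta$. By Lemma~\ref{lem:unfold}(1) and integration by parts, their Lipschitz norms decay faster than any power of $\|\zeta\|$ when $\re\zeta$ is bounded. Put $\cT\phi=e^{-\zeta(S_1)}\phi\circ T$. If $\re\zeta=\e\psi$ with $\e>0$ small, then, with absolute convergence,
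\[
\widehat\cC(\zeta):=\int_\fa e^{-\zeta(v)}\cC(v)\,dv=\sum_{n\ge0}\int(\cT^n\mathsf A)\,\mathsf B\,d\hnu .
\]

Let $\cP$ be the conditional expectation onto functions of $x$:
\[
\cP\phi(x)=\frac1{\mathsf h(x)}\int_{\sa^-}\phi(x,y)\,e^{2\psi(\cG(x,y))}\,d\nu^-(y)\qquad(x\in\sa^+).
\]
It is bounded on Lipschitz functions, so $\cP\mathsf B\in\mathcal B$. Define
\[
\mathsf U_n=(1-\cP)\cT^n\mathsf A,\qquad \mathsf D_0=\cP\mathsf A,\qquad \mathsf D_n=\cP\cT\mathsf U_{n-1}\quad(n\ge1).
\]
Since $\cT$ preserves functions of $x$, we have $\cP\cT^n\mathsf A=\mathsf D_n+\cT\cP\cT^{n-1}\mathsf A$. By induction,
\begin{equation}\label{eq:telescope}
\cT^n\mathsf A=\mathsf U_n+\sum_{j=0}^n\cT^{n-j}\mathsf D_j .
\end{equation}

The backward contraction in Proposition~\ref{prop:cocycle}(3) gives
\[
|\mathsf U_n|+|\mathsf D_n|\ll(\|\mathsf A\|_\infty+\Lip\mathsf A)\,e^{-c_0n}e^{-\re\zeta(S_n)}.
\]
By \eqref{eq:dual} and Theorem~\ref{thm:spectral}(1), for small $\varphi\in\fa^*$,
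\begin{equation}\label{eq:mgf}
\int e^{-\varphi(S_n)}\,d\hnu\ll\kappa(\varphi)^n .
\end{equation}
Choose $\e_1\in(0,\e_0)$ so that \eqref{eq:mgf} holds and $\kappa(\varphi)\le e^{c_0/2}$ whenever $\|\varphi\|\le\e_1$. On the tube $\|\re\zeta\|<\e_1$, the series $\mathsf U=\sum_n\mathsf U_n$ and $\mathsf D=\sum_n\mathsf D_n$ then converge in $L^1(\hnu)$. Their sums are holomorphic and rapidly decreasing in $\zeta$.

Insert \eqref{eq:telescope} into the formula for $\widehat\cC$ and apply \eqref{eq:dual}. For $\re\zeta=\e\psi$ this gives
\begin{equation}\label{eq:laplace}
\widehat\cC(\zeta)=\int\mathsf U\,\mathsf B\,d\hnu+\int\mathsf D\cdot\sum_{n\ge0}L_\zeta^n\cP\mathsf B\,d\hnu .
\end{equation}
For such $\zeta$, the powers $L_\zeta^n$ tend to zero exponentially on bounded functions. So the last series equals $(1-L_\zeta)^{-1}\cP\mathsf B$ whenever this inverse exists on $\mathcal B$.

At $\zeta=0$, both $\cP$ and $\cT$ preserve integrals. Hence $\mathsf D_n$ has integral zero for $n\ge1$, and
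\begin{equation}\label{eq:means}
\int\mathsf D\,d\hnu=\sm(f_1),\qquad\int\cP\mathsf B\,d\hnu=\sm(f_2)\qquad(\zeta=0).
\end{equation}

\smallskip\noindent\textbf{Step 2: removing the pole.}
Write $\zeta=s\psi+i\theta$ with $s\in\mathbb C$ and $\theta\in V^*$. By Theorem~\ref{thm:spectral}(2) and \eqref{eq:laplace}, $\widehat\cC$ continues holomorphically to a neighborhood of each nonzero point of $i\fa^*$. On $i\fa^*$, it and all its derivatives decay rapidly at infinity. Indeed, Cauchy's estimates give rapid decay for the derivatives of $\mathsf U$, $\mathsf D$ and $\mathsf B$, and polynomial growth for those of $L_\zeta$. The derivatives of $(1-L_\zeta)^{-1}$ therefore grow at most polynomially.

Near $0$, apply the implicit function theorem and Theorem~\ref{thm:spectral}(3). The equation $\kappa(s\psi+i\theta)=1$ has a unique holomorphic solution
\[
s=s(\theta)=-\tfrac12q(\theta)+O(\|\theta\|^3).
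\]
Up to a holomorphic term, $(1-L_\zeta)^{-1}$ is the spectral projection of $\kappa(\zeta)$ divided by $1-\kappa(\zeta)$. So \eqref{eq:laplace} and \eqref{eq:means} give, near $0$,
\[
\widehat\cC(s\psi+i\theta)=\frac{b_0(\theta)}{s-s(\theta)}+\text{holomorphic},
\qquad b_0(0)=\frac{\sm(f_1)\sm(f_2)}\tau .
\]
Here $b_0$ is holomorphic and $O(\|f_1\|_{C^1}\|f_2\|_{C^1})$ on a fixed complex neighborhood of $0$.

Let $b$ be the product of $b_0$ with a fixed smooth cutoff on $V^*$ equal to $1$ near $0$. Take the cutoff to be supported in a ball on which $\re s(\theta)\le-c\|\theta\|^2$. Write $dz=dt\,dv$ for $z=tu+v$ with $v\in V$. Let $d\theta$ be the measure on $V^*$ dual to $dv$, so that Fourier inversion has no constant; if $r=1$, it is a point mass. Put
\[
I(t,v)=\int_{V^*}b(\theta)\,e^{ts(\theta)+i\theta(v)}\,d\theta .
\]

Fix a smooth function $H$ with $H(t)=0$ for $t\le0$ and $H(t)=1$ for $t\ge1$. The function $E(s)=\int H'(t)e^{-st}dt$ is entire, decays rapidly in vertical strips, and has $E(0)=1$. For small $\re s>0$, the Laplace transform of $\mathcal R(tu+v):=\cC(tu+v)-H(t)I(t,v)$ is
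\[
\widehat{\mathcal R}(s\psi+i\theta)=\widehat\cC(s\psi+i\theta)-b(\theta)\frac{E(s-s(\theta))}{s-s(\theta)} .
\]
The poles cancel near the origin. Elsewhere on $\{\re s=0\}$ the denominator does not vanish when $\theta$ is in the support of $b$. So $\widehat{\mathcal R}$ extends smoothly to a neighborhood of $\{\re s=0\}$, and its restriction to $i\fa^*$ is a Schwartz function.

As $\e\downarrow0$, the functions $e^{-\e\psi}\mathcal R$ converge to $\mathcal R$ as tempered distributions. Their Fourier transforms converge locally uniformly to this Schwartz function. Hence $\mathcal R$ is itself a Schwartz function. In particular, for every $N$ and all large $t$,
\begin{equation}\label{eq:rapid}
\Cor(tu+v)=I(t,v)+O_N(t^{-N})\qquad\text{uniformly in }v\in V.
\end{equation}

\smallskip\noindent\textbf{Step 3: the Gaussian expansion.}
With $\delta=t^{-1/2}$, a change of variables gives
\[
t^{\frac{r-1}2}I(t,\sqrt t\,w)=\int_{V^*}\Phi(\delta,\theta)e^{i\theta(w)}\,d\theta,
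\qquad\Phi(\delta,\theta)=b(\delta\theta)\,e^{\delta^{-2}s(\delta\theta)} .
\]
Since $s$ vanishes to second order at $0$, the function $\Phi$ is smooth across $\delta=0$. It satisfies
\[
|\partial_\delta^j\Phi|\ll_j(1+\|\theta\|)^{3j}e^{-c\|\theta\|^2},\qquad\Phi(-\delta,-\theta)=\Phi(\delta,\theta).
\]
Its $j$-th Taylor coefficient at $\delta=0$ is therefore $e^{-q(\theta)/2}$ times a polynomial in $\theta$ of degree at most $3j$ and of the parity of $j$. The Fourier integral of this coefficient is $P_j(w)e^{-Q(w)/2}$, where $P_j$ is a polynomial as in (1). In particular,
\[
c_u=\frac1\tau\int_{V^*}e^{-q(\theta)/2}\,d\theta>0.
\]
Let $\mathcal E_J(t,w)$ be the difference estimated in (2). Taylor's formula and \eqref{eq:rapid} give, for every $J$,
\begin{equation}\label{eq:unweighted}
|\mathcal E_J(t,w)|\ll_Jt^{-J/2}\qquad\text{uniformly in }w\in V.
\end{equation}

\smallskip\noindent\textbf{Step 4: transverse decay.}
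Let $\varphi\in\fa^*$ be small with $\kappa(\varphi)<1$. Where the $n$-th integrand of $\cC(v)$ is nonzero, we have $1\ll e^{\varphi(v)-\varphi(S_n)}$. So \eqref{eq:mgf} gives
\[
|\cC(v)|\ll\frac{e^{\varphi(v)}}{1-\kappa(\varphi)} .
\]
Given $w\in V$, choose $\eta\in V^*$ with $\eta(w)=2a\|w\|$ and $\|\eta\|\ll a$. Take $\varphi=(R/t)\psi-\eta/\sqrt t$. By Theorem~\ref{thm:spectral}(3), we have $\kappa(\varphi)\le1-1/t$ if first $R$ and then $t$ are large in terms of $a$. Since $\varphi(tu+\sqrt t\,w)=R-2a\|w\|$, we obtain
\[
|\Cor(tu+\sqrt t\,w)|\ll_ate^{-2a\|w\|}.
\]
Consequently $|\mathcal E_{J'}(t,w)|\ll_{J',a}t^{(r+1)/2}e^{-2a\|w\|}$ for every $J'$.

Take $J'=2J+r+1$. The geometric mean of the last bound and \eqref{eq:unweighted} is
\[
|\mathcal E_{J'}(t,w)|\ll_{J,a}t^{-J/2}e^{-a\|w\|}.
\]
The Gaussian terms with $J\le j<J'$ satisfy the same bound. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
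For (1), apply Theorem~\ref{thm:edgeworth} with $w=0$ and $J=2N+2$. The terms with odd $j$ vanish at $w=0$, so the expansion holds with $\mathfrak c_{j,u}(f_1,f_2)=P_{2j}(0)$. The coefficients of an asymptotic expansion are unique. Hence these numbers do not depend on $\cK$, and they are real for real $f_1,f_2$. Continuity follows from the bound in Theorem~\ref{thm:edgeworth}(1).

For (2), take $J=1$ and $Q_u=Q$, and note that $e^{-a\|w\|}\le e^{-a\min\{\|w\|^2,\|w\|\}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ana} N.~Anantharaman, \emph{Precise counting results for closed orbits of Anosov flows}, Ann. Sci. \'Ec. Norm. Sup\'er. 33 (2000).

\bibitem{Bab} M.~Babillot, \emph{Th\'eorie du renouvellement pour des cha\^{\i}nes semi-markoviennes transientes}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988).

\bibitem{Ben} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv. Stud. Pure Math. 26 (2000).

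\bibitem{BQ} Y.~Benoist and J.-F.~Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem{BS} R.~Bowen and C.~Series, \emph{Markov maps associated with Fuchsian groups}, Publ. Math. IH\'ES 50 (1979).

\bibitem{Boy} J.-B.~Boyer, \emph{The rate of convergence for the renewal theorem in $\R^d$}, arXiv:1603.07214.

\bibitem{BCKM} H.~Bray, R.~Canary, L.-Y.~Kao and G.~Martone, \emph{Counting, equidistribution and entropy gaps at infinity with applications to cusped Hitchin representations}, J. Reine Angew. Math. 791 (2022).

\bibitem{CZZ1} R.~Canary, T.~Zhang and A.~Zimmer, \emph{Cusped Hitchin representations and Anosov representations of geometrically finite Fuchsian groups}, Adv. Math. 404 (2022).

\bibitem{CZZ2} R.~Canary, T.~Zhang and A.~Zimmer, \emph{Patterson--Sullivan measures for relatively Anosov groups}, Math. Ann. (2025); arXiv:2308.04023.

\bibitem{CS1} M.~Chow and P.~Sarkar, \emph{Local mixing of one-parameter diagonal flows on Anosov homogeneous spaces}, Int. Math. Res. Not. (2023).

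\bibitem{CS2} M.~Chow and P.~Sarkar, \emph{Exponential prime orbit theorems for Anosov subgroups}, arXiv:2408.11274.

\bibitem{DP} F.~Dal'Bo and M.~Peign\'e, \emph{Some negatively curved manifolds with cusps, mixing and counting}, J. Reine Angew. Math. 497 (1998).

\bibitem{Dol} D.~Dolgopyat, \emph{Prevalence of rapid mixing in hyperbolic flows}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem{DNP} D.~Dolgopyat, P.~N\'andori and F.~P\`ene, \emph{Asymptotic expansion of correlation functions for $\mathbb Z^d$ covers of hyperbolic flows}, Ann. Inst. H. Poincar\'e Probab. Statist. 58 (2022).

\bibitem{FTWZ} X.~Flamm, N.~Tholozan, T.~Wang and T.~Zhang, \emph{Positive representations over real closed fields}, arXiv:2601.05102.

\bibitem{GQX} I.~Grama, J.-F.~Quint and H.~Xiao, \emph{Strong non-arithmeticity for Zariski dense subsemigroups}, arXiv:2607.19841.

\bibitem{GLW} Y.~Guedes Bonthonneau, T.~Lefeuvre and T.~Weich, \emph{The spectrum of Anosov representations}, arXiv:2603.24519.

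\bibitem{Hen} H.~Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993).

\bibitem{Kao} L.-Y.~Kao, \emph{The correlation number and limit theorems for cusped Hitchin representations}, arXiv:2612.14366.

\bibitem{Kat} T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1995.

\bibitem{KMO} D.~M.~Kim, Y.~Minsky and H.~Oh, \emph{Tent property of the growth indicator functions and applications}, Geom. Dedicata 218 (2024).

\bibitem{KOP} D.~M.~Kim, H.~Oh and W.~Pan, \emph{Higher-rank local mixing for cusped positive representations}, arXiv:2610.12254.

\bibitem{LS} F.~Ledrappier and O.~Sarig, \emph{Fluctuations of ergodic sums for horocycle flows on $\mathbb Z^d$-covers of finite volume surfaces}, Discrete Contin. Dyn. Syst. 22 (2008).

\bibitem{Li} J.~Li, \emph{Fourier decay, renewal theorem and spectral gaps for random walks on split semisimple Lie groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

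\bibitem{OP} H.~Oh and W.~Pan, \emph{Local mixing and invariant measures for horospherical subgroups on abelian covers}, Int. Math. Res. Not. (2019).

\bibitem{OS} H.~Oh and P.~Sarkar, \emph{A dynamical proof of non-arithmeticity of Jordan spectra}, arXiv:2606.11528.

\bibitem{PS} M.~Pollicott and R.~Sharp, \emph{Asymptotic expansions for closed orbits in homology classes}, Geom. Dedicata 87 (2001).

\bibitem{Qui} J.-F.~Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002).

\bibitem{Sam} A.~Sambarino, \emph{The orbital counting problem for hyperconvex representations}, Ann. Inst. Fourier 65 (2015).

\bibitem{Sin} Ya.~G.~Sinai, \emph{Gibbs measures in ergodic theory}, Russian Math. Surveys 27 (1972).

\bibitem{Sta} M.~Stadlbauer, \emph{The return sequence of the Bowen--Series map for punctured surfaces}, Fund. Math. 182 (2004).

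\bibitem{Thi} X.~Thirion, \emph{Propri\'et\'es de m\'elange du flot des chambres de Weyl des groupes de ping-pong}, Bull. Soc. Math. France 137 (2009).

\bibitem{Tuk} P.~Tukia, \emph{On isomorphisms of geometrically finite M\"obius groups}, Publ. Math. IH\'ES 61 (1985).

\end{thebibliography}

\end{document}
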